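\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\stmt}[1]{\bigskip\noindent{\bf #1:}}

\title{When Does Galois Conjugation Preserve\\ Multiboundary Entanglement Entropy?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buican and Radhakrishnan showed that Galois conjugation of a 3D topological quantum field theory (TQFT) preserves multiboundary entanglement entropy (MEE) in Abelian theories, and in non-Abelian Chern-Simons theories on torus links whose parameters are coprime to the conductor. We strengthen both results and prove converses. Our torus link theorem holds in every unitary TQFT and extends to Seifert manifolds. It shows, together with its converse, that the $(QM,QP)$ torus link with $M,P$ coprime has invariant MEE in all theories exactly when $M,P\in\{1,2,3,4,6\}$. We then find all Galois transformations of $su(n)_k$ that preserve the MEE of every link in $S^3$, and we show that a single four-component link detects weak integrality. Finally, we prove that a Galois transformation preserves the MEE on all 3-manifolds with torus boundaries if and only if it fixes $|Z(Y)|^2$ for all closed 3-manifolds $Y$. As an application, MEE distinguishes certain theories with identical modular data.
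\end{abstract}

\tableofcontents

\section{Introduction}

When a quantum field theory is defined by polynomial consistency conditions, the symmetries of those equations act on the space of theories. For 3D topological quantum field theories (TQFTs), described by modular tensor categories (MTCs), this gives an action of the Galois group. It preserves fusion rules, but it changes spins and quantum dimensions and often destroys unitarity. One would like to know which physical quantities survive.

Buican and Radhakrishnan \cite{BR} asked this question for the multiboundary entanglement entropy (MEE) of link complement states \cite{SSW,BFLP,BDFKLP}. They proved that it is Galois invariant in three situations: for Abelian theories on any link complement in $S^3$; for any theory on the $(QM,Q)$ torus link when $M$ is coprime to the conductor $N_0$; and for Chern-Simons (CS) theories with simple gauge group on the $(QM,QP)$ torus link when $M$ and $P$ are coprime to $N_0$ and to each other. They also recorded many invariant examples that their theorems do not explain, and asked whether MEE can distinguish MTCs with the same modular data.

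Later work studied Galois orbits of TQFTs further \cite{BR2}, found rational characteristic polynomials for the $(Q,Q)$ torus links in $su(2)_k$ \cite{SD}, and described the states of Seifert and satellite links \cite{BC,SaD,Ang}. To our knowledge, the theorems of \cite{BR} remain the most general invariance results, and no converse has been proved.

In this paper we give conditions that are both necessary and sufficient. Our results are as follows.
\begin{enumerate}
\item In any unitary TQFT, the MEE of the $(QM,QP)$ torus link is invariant if $\gcd(M,N_0)$ and $\gcd(P,N_0)$ lie in $\{1,2,3,4,6\}$. A corresponding statement holds for all Seifert manifolds with orientable base (Theorem 1). We determine exactly which Galois transformations preserve the MEE of a given torus link in all theories (Theorem 2).
\item The Abelian theorem extends to a class of Galois transformations of non-Abelian theories (Theorem 3). On the other hand, full Galois invariance on one four-component link already forces weak integrality (Theorem 4). These two results settle the problem for all $su(n)_k$ (Corollary 1).
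\item A Galois transformation preserves the MEE on all 3-manifolds with torus boundaries if and only if it fixes the squared modulus of every closed partition function (Theorem 5). The same method shows that MEE separates the Galois conjugate theories of Mignard and Schauenburg \cite{MS} up to time reversal (Corollary 2).
\end{enumerate}

Sections \ref{sec:galois} and \ref{sec:mee} collect the known facts we use. Sections \ref{sec:torus}, \ref{sec:links} and \ref{sec:Z} treat the three items above in turn. We end with open problems, and two proofs are placed in appendices.

\section{MTCs and Galois conjugation}\label{sec:galois}

As in \cite{BR}, we start from a unitary MTC; its conjugates need not be unitary. We denote the vacuum by $0$. The matrix $S$ is unitary and symmetric, and
\be\label{basic}
d_j=S_{0j}/S_{00}\ge1~,\qquad \CD^2=\sum_jd_j^2=S_{00}^{-2}~,\qquad |S_{jk}|\le d_jd_kS_{00}~.
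\ee
The labels with $d_a=1$ form the group $\CA$ of Abelian anyons. The full braiding of $a\in\CA$ with any $j$ is a phase $B(a,j)$, and $|S_{aj}|=S_{0j}$. The theory is \emph{weakly integral} if $\CD^2\in\Z$. Since $\CD^2$ is an algebraic integer, this is the same as $\CD^2\in\Q$. The conductor $N_0$ is the order of the matrix $T$ of twists.

The MTC data can be chosen algebraic \cite{DHW}, so each $g\in{\rm Gal}(\overline\Q/\Q)$ defines a conjugate theory. We write $g=g_r$ when $g$ raises the roots of unity in question to the $r$-th power, and we set $\zeta_n=e^{2\pi i/n}$.

We need the congruence property and Galois symmetry of the modular data. These originate in \cite{CG,Bantay} and are proved for all MTCs in \cite[Thm.~6.8]{NS} and \cite[Thm.~II]{DLN}. Multiplying $S$ and $T$ by suitable phases gives a representation $U$ of $SL(2,\Z)$, with generators $\mathfrak s=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\mathfrak t=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. It has the following properties.
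\begin{itemize}
\item $U$ factors through $SL(2,\Z_N)$ and has entries in $\Q(\zeta_N)$, where $N_0\,|\,N\,|\,12N_0$. Up to an overall phase, $U(\gamma)$ depends only on $\gamma$ modulo $N_0$.
\item For $r\in\Z_N^\times$, the matrix $G_r=U({\rm diag}(r,r^{-1}))$ is a signed permutation, $(G_r)_{jk}=\pm\delta_{\sigma_r(j),k}$, and $g_r(U(\mathfrak s))=G_rU(\mathfrak s)$.
\end{itemize}
Galois transformations commute with complex conjugation on $\Q(\zeta_N)$. Hence
\be\label{Sgal}
g_r\big(|S_{jk}|^2\big)=|S_{\sigma_r(j)k}|^2=|S_{j\sigma_r(k)}|^2~.
\ee

\section{Multiboundary entanglement entropy}\label{sec:mee}

Let $\CM$ be a compact, connected, oriented 3-manifold whose boundary is a union of tori. The TQFT assigns to it a state $|\CM\rangle$, defined up to a phase, which we assume is nonzero. Splitting the tori into two nonempty sets $I$ and $J$ and tracing over $J$ gives a normalized reduced density matrix $\rho$. Following \cite{BR}, the density matrix of the conjugate theory is $g(\rho)$. Its eigenvalues are the images under $g$ of those of $\rho$.

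\stmt{Definition 1} We say that $g$ \emph{preserves the MEE} on $\CM$ if, for every bipartition, $\rho$ and $g(\rho)$ have the same spectrum, with multiplicities.
\bigskip

This is the property established in \cite{BR}: all R\'enyi entropies agree, and hence so does the von Neumann entropy. The transformations with this property form a group containing complex conjugation. If $\Lambda$ is a list of unnormalized eigenvalues, the spectrum is preserved exactly when $g(\Lambda)$ is a permutation of $\kappa\Lambda$ for some constant $\kappa$. Where we can show that the von Neumann entropy itself changes, we say so.

An essential simple closed curve $f$ on a torus determines an orthonormal basis $|\ell\rangle$, given by the solid torus in which $f$ bounds a disk, with a line $\ell$ on its core. We call this the basis \emph{adapted to $f$}. It is unique up to phases and $\ell\to\ell^*$, neither of which will matter.

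Let $\Sigma$ be a connected oriented surface with boundary. In the basis adapted to $\partial\Sigma$, the amplitudes of $\Sigma\times S^1$ are the dimensions of spaces of conformal blocks. By the Verlinde formula, in the basis adapted to the $S^1$ fiber,
\be\label{GHZ}
|\Sigma\times S^1\rangle=\sum_\ell S_{0\ell}^{\chi(\Sigma)}\,|\ell,\dots,\ell\rangle~.
\ee
This is the origin of the GHZ-like form of torus link and Seifert states \cite{BDFKLP,BC,Ang}. We write $\Sigma_n$ for the sphere with $n$ holes.

\section{Torus links and Seifert manifolds}\label{sec:torus}

\subsection{Galois invariance in general TQFTs}

A Seifert manifold with orientable base is obtained from $\Sigma\times S^1$ by filling some of the boundary tori. Suppose the $i$-th filling kills the curve $a_if+c_is_i$, where $f$ is the fiber, $s_i$ is a boundary circle of $\Sigma$, $c_i\ge1$ and $\gcd(a_i,c_i)=1$. It produces a fiber of order $c_i$, and it contracts \eqref{GHZ} with $U(\gamma_i)|0\rangle$, where $\gamma_i$ has first column $(a_i,c_i)$. If at least two tori remain, then for every bipartition the unnormalized eigenvalues are
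\be\label{Seifert}
\Lambda_\ell=S_{0\ell}^{2\chi(\Sigma)}\prod_i\Pi_{a_i,c_i}(\ell)~,\qquad \Pi_{a,c}(\ell)=\left|U\!\begin{pmatrix}a&b\\c&d\end{pmatrix}_{\ell0}\right|^2~.
\ee
Here $\Pi_{a,c}$ does not depend on $(b,d)$, because $U(\mathfrak t)$ acts on the vacuum by a phase. It depends on $(a,c)$ only modulo $N_0$.

Throughout, the $(QM,QP)$ torus link has $\gcd(M,P)=1$ and $Q\ge2$. It consists of $Q$ regular fibers of a Seifert fibration of $S^3$, so its complement has
\be\label{torusdata}
\Sigma=\Sigma_{Q+2}~,\qquad (c_1,c_2)=(M,P)~,\qquad a_1P+a_2M=\pm1~.
\ee

\stmt{Lemma 1} For $r\in\Z_N^\times$,
\be\label{cov}
\Pi_{ra,\,r^{-1}c}(\ell)=\Pi_{a,c}(\sigma_r\ell)~,\qquad g_r\big(\Pi_{a,c}(\ell)\big)=\Pi_{r^{-1}a,\,c}(\sigma_r\ell)~.
\ee
Moreover, $\Pi_{a',c}=\Pi_{a,c}$ whenever $a'\equiv\pm a$ modulo $\gcd(c,N_0)$.

\medskip\noindent{\bf Proof:} The first identity is the squared modulus of $(G_rU(\gamma))_{\ell0}=\pm U(\gamma)_{\sigma_r(\ell)0}$.

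Let $\delta={\rm diag}(r,1)$. Both $\gamma\mapsto g_r(U(\gamma))$ and $\gamma\mapsto U(\delta\gamma\delta^{-1})$ are representations of $SL(2,\Z_N)$. They agree on $\mathfrak t$, since $U(\mathfrak t)$ is a diagonal matrix of $N$-th roots of unity and $\delta\mathfrak t\delta^{-1}=\mathfrak t^r$. They agree on $\mathfrak s$, since $\delta\mathfrak s\delta^{-1}={\rm diag}(r,r^{-1})\,\mathfrak s$. They are therefore equal, and
\be\label{cov2}
g_r\big(\Pi_{a,c}(\ell)\big)=\Pi_{a,\,r^{-1}c}(\ell)~.
\ee
Together with the first identity, this gives the second.

Left multiplication by $\mathfrak t$ gives $\Pi_{a+c,c}=\Pi_{a,c}$, so $a$ matters only modulo $\gcd(c,N_0)$. Since $U(-1)$ fixes the vacuum up to a phase, $\Pi_{-a,c}=\Pi_{a,-c}$. Finally, $\Pi_{a,-c}=\Pi_{a,c}$ by \eqref{cov2} with $r=-1$, because $\Pi_{a,c}$ is real. $\square$
\bigskip

By Lemma 1 and \eqref{Sgal}, conjugating the theory by $g_r$ has the same effect on the spectrum as replacing every $a_i$ by $r^{-1}a_i$:\footnote{The same rescaling of Seifert invariants relates the two members of a Hempel pair, whose Turaev-Viro invariants are studied in \cite{Liu}.}
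\be
g_r(\Lambda_\ell)=S_{0\sigma_r(\ell)}^{2\chi(\Sigma)}\prod_i\Pi_{r^{-1}a_i,\,c_i}(\sigma_r\ell)~.
\ee
If $r\equiv\pm1$ modulo each $\gcd(c_i,N_0)$, the right-hand side is $\Lambda_{\sigma_r(\ell)}$. The only units modulo $1,2,3,4$ or $6$ are $\pm1$. We have proved the following.

\stmt{Theorem 1} Consider any unitary TQFT on a Seifert manifold with orientable base, at least two boundary tori, and exceptional fibers of orders $c_i$. Then $g_r$ preserves the MEE if
\be
r\equiv\pm1\pmod{\gcd(c_i,N_0)}\quad\text{for every }i~,
\ee
where the signs are independent. In particular, the MEE is constant on the Galois orbit if every $\gcd(c_i,N_0)$ lies in $\{1,2,3,4,6\}$. For the $(QM,QP)$ torus link the $c_i$ are $M$ and $P$.
\bigskip

Both non-Abelian theorems of \cite{BR} are special cases in which all the greatest common divisors equal one. No CS description is needed here. The theorem also explains the ``accidental'' invariances tabulated in \cite{BR} for the $(2,4)$, $(2,6)$, $(2,8)$ and $(2,12)$ links: these hold in every theory.

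\subsection{A converse from $su(2)_k$}

Theorem 1 shows that $g_r$ preserves the MEE of the $(QM,QP)$ link in all theories if $r\equiv\pm1$ modulo $M$ and modulo $P$. To test this condition we use $su(2)_{h-2}$, with
\be\label{hchoice}
h=\begin{cases}MP&\text{if }M,P\ge2~,\\ 2MP&\text{otherwise}~.\end{cases}
\ee
When $\max(M,P)\ge3$, the density matrix at this level has only two distinct nonzero eigenvalues. In App.~\ref{app:su2} we compute them and show that every other $g_r$ changes the von Neumann entropy. This gives the next result.

\stmt{Theorem 2} The transformation $g_r$ preserves the MEE of the $(QM,QP)$ torus link in every unitary TQFT if and only if $r\equiv\pm1\pmod M$ and $r\equiv\pm1\pmod P$, with independent signs. Otherwise it changes the von Neumann entropy in $su(2)_{h-2}$. Consequently, the MEE of this link is constant on all Galois orbits if and only if $M,P\in\{1,2,3,4,6\}$.
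\bigskip

The smallest case, $(M,P,Q)=(5,1,2)$, is the $(2,10)$ link in $su(2)_8$. This is the one non-invariant torus link example reported in \cite{BR}.

\section{Arbitrary links in $S^3$}\label{sec:links}

We now fix the theory and let the link vary. Write $C_\CL(j_1,\dots,j_n)$ for the invariant of a zero-framed link $\CL$ with linking numbers $l_{ik}$. Up to the factor $S_{00}$, these are the amplitudes of the link complement in the basis adapted to the meridians.

\subsection{A sufficient condition}

A line $a\otimes j_i$ with $a\in\CA$ can be split into two parallel lines with zero mutual linking. Each crossing change of $a$ with a line $j$ costs $B(a,j)^{\pm1}$, and a zero-framed knot colored by $a$ evaluates to one. Therefore
\be\label{oneform}
C_\CL(\dots,a\otimes j_i,\dots)=C_\CL(\dots,j_i,\dots)\prod_{k\ne i}B(a,j_k)^{l_{ik}}~.
\ee

\stmt{Definition 2} We say that $g$ acts by an \emph{Abelian twist} if there are signs $u(j)$ and Abelian anyons $b(j)$ such that $\beta(j,k)=B(b(j),k)$ is symmetric in $j,k$ and, for every link,
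\be\label{twist}
g\big(C_\CL(\vec j)\big)=C_\CL(\vec j)\,\prod_iu(j_i)\prod_{i<k}\beta(j_i,j_k)^{l_{ik}}~.
\ee
\smallskip

Factorizations of this kind are familiar from the zesting of MTCs \cite{DKP,DM}. The phases in \eqref{twist} couple different boundaries, so they could in principle change the entanglement. We now show that they do not.

The complex conjugate of $C_\CL$ is the invariant of a mirror image of $\CL$, which has opposite linking numbers. By \eqref{twist}, $g$ therefore commutes with complex conjugation on link invariants, and $g(\rho)$ is the reduced density matrix of the state with amplitudes $g(C_\CL)$.

Define $\pi(j)=b(j)\otimes j$. For the Hopf link $H$, equations \eqref{oneform} and \eqref{twist} give
\be
g(C_H(j,k))=u(j)u(k)\,C_H(\pi(j),k)~.
\ee
The left-hand side is an invertible matrix by modularity, so $\pi$ is a permutation of the labels.

Now fix a bipartition and apply \eqref{oneform} with $a=b(j_i)$ to each $i\in I$ in turn. This produces $\prod_{i\in I,k\in J}\beta(j_i,j_k)^{l_{ik}}$, times a phase that depends only on $\vec j_I$. Comparing with \eqref{twist},
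\be
g\big(C_\CL(\vec j_I,\vec j_J)\big)=\phi_I(\vec j_I)\,\phi_J(\vec j_J)\,C_\CL\big(\pi(\vec j_I),\vec j_J\big)
\ee
for some phases $\phi_I,\phi_J$. The two states differ by a unitary on $I$ times a unitary on $J$, which proves the following.

\stmt{Theorem 3} If $g$ acts by an Abelian twist, it preserves the MEE on every link complement in $S^3$.
\bigskip

In an Abelian theory $C_\CL=\prod_{i<k}B(j_i,j_k)^{l_{ik}}$, so every $g_r$ is an Abelian twist, with $b(j)=j^{\otimes(r-1)}$. This recovers the Abelian theorem of \cite{BR}. Non-Abelian examples appear in Sec.~\ref{sec:sun}.

\subsection{A necessary condition}

Let $H_{m,n}$, with $m,n\ge2$, be the link obtained by replacing the two components of the Hopf link by $m$ and $n$ zero-framed parallel copies. Its complement is the Hopf link complement with $\Sigma_{m+1}\times S^1$ and $\Sigma_{n+1}\times S^1$ attached, their fibers running along the longitudes. In the basis adapted to the longitudes, the Hopf link amplitudes have modulus $|S_{bc}|$.

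Choose a bipartition in which each side contains copies of both components. By \eqref{GHZ}, the unnormalized eigenvalues are
\be
\Lambda_{bc}=|S_{bc}|^2\,S_{0b}^{2-2m}\,S_{0c}^{2-2n}~.
\ee
Let $\sigma$ be the permutation associated with $g$. By \eqref{Sgal}, after relabeling $b$, the conjugate eigenvalues are
\be
\Lambda'_{bc}=|S_{bc}|^2\,S_{0b}^{2-2m}\,S_{0\sigma(c)}^{2-2n}~.
\ee

Set $v=\sigma^{-1}(0)$. Then $g^{-1}(S_{0c}^2)=|S_{vc}|^2$. Taking $c=0$ shows that $g$ fixes $\CD^2$ if and only if $d_v=1$. In that case $|S_{vc}|=S_{0c}$, so $g$ fixes every $S_{0c}^2$ and every $d_c^2$, and $\Lambda'=\Lambda$.

Conversely, suppose $\Lambda'$ is a permutation of $\kappa\Lambda$. By \eqref{Sgal}, columns $c$ and $\sigma(c)$ of $S$ have the same number of nonzero entries. The product of the nonzero $\Lambda'_{bc}$ thus equals that of the nonzero $\Lambda_{bc}$, and $\kappa=1$. But \eqref{basic} gives
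\be
\Lambda_{bc}\le d_b^{4-2m}d_c^{4-2n}\Lambda_{00}\le\Lambda_{00}~,\qquad\text{while}\qquad\Lambda'_{0v}=d_v^2\,\Lambda_{00}~.
\ee
Hence $d_v=1$.

The von Neumann entropy detects the same condition. Take $n=2$ and $m\to\infty$. As in the large-party limits of \cite{SaD,Ang}, only $b\in\CA$ survives. The normalized $\Lambda$ tends to the uniform distribution on the pairs $(b,c)$ with $b\in\CA$. The normalized $\Lambda'$ tends to the distribution proportional to $S_{0c}^2/S_{0\sigma(c)}^2$ on the same pairs. The product of these ratios over $c$ is one, so they are all equal only if they are all one, which requires $g(\CD^2)=\CD^2$. Since the uniform distribution is the unique maximizer of entropy, we obtain the following.

\stmt{Theorem 4} For any $m,n\ge2$, the following are equivalent:
\begin{enumerate}
\item[(i)] $g$ preserves the spectrum of $H_{m,n}$ for the above bipartition;
\item[(ii)] $g(\CD^2)=\CD^2$;
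\item[(iii)] $g(d_j^2)=d_j^2$ for all $j$.
\end{enumerate}
If they fail, $g$ strictly lowers the von Neumann entropy of $H_{m,2}$ for all large $m$. In particular, this spectrum of the four-component link $H_{2,2}$ is constant on the Galois orbit if and only if the theory is weakly integral.

\subsection{Example: $su(n)_k$}\label{sec:sun}

Let $n,k\ge2$ and $h=n+k$, and write $q^x=e^{2\pi ix/h}$. Le's integrality theorem \cite{Le1} (see also \cite[Thm.~1.1]{Le2}) states that, for a zero-framed link colored by highest weights $\lambda_i$,
\be\label{Le}
C_\CL(\vec\lambda)\prod_id_{\lambda_i}\ \in\ q^{\sum_{i<j}l_{ij}(\lambda_i|\lambda_j)}\,\Z[q^{\pm1}]~.
\ee
Suppose $r=1+sh$, so that $g_r$ fixes $q$. For the unknot, \eqref{Le} gives $g_r(d_\lambda)=u(\lambda)d_\lambda$ with $u(\lambda)=\pm1$. For a general link it then gives \eqref{twist}, with
\be
\beta(\lambda,\lambda')=e^{2\pi is(\lambda|\lambda')}=\zeta_n^{-s|\lambda||\lambda'|}~,
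\ee
where $|\lambda|$ is the number of boxes. The group $\CA\simeq\Z_n$ has a generator $a$ with $B(a,\lambda)=\zeta_n^{-|\lambda|}$. Thus $g_r$ is an Abelian twist with $b(\lambda)=a^{\otimes s|\lambda|}$, and Theorem 3 applies. Composing with complex conjugation covers $r\equiv-1\pmod h$.

Now suppose $r\not\equiv\pm1\pmod h$, and let $\theta=\pi/h$. The fundamental representation has $d^2=\sin^2n\theta/\sin^2\theta$, and $g_r(d^2)=\sin^2rn\theta/\sin^2r\theta$. These expressions are unchanged by $n\to h-n$ and depend only on $\pm r$ modulo $h$, so we may assume $2\le n,r\le h/2$. We claim that
\be
|\sin rn\theta|\,\sin\theta<\sin n\theta\,\sin r\theta~.
\ee
If $rn\le h$, this holds because $\sin(rx)/\sin x$ is strictly decreasing on $(0,\pi/r]$. Indeed, its logarithmic derivative $r\cot rx-\cot x$ is negative, since $y\cot y$ decreases on $(0,\pi)$. If $rn>h$, the right-hand side is at least $(2n/h)(2r/h)>4/h>\sin\theta$. So $g_r(d^2)\ne d^2$, and Theorem 4 applies.

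\stmt{Corollary 1} For $n,k\ge2$, the transformation $g_r$ preserves the MEE of $su(n)_k$ on every link complement in $S^3$ if and only if $r\equiv\pm1\pmod{n+k}$. The whole Galois group does so precisely for
\be
su(2)_2~,\qquad su(2)_4~,\qquad su(3)_3~,\qquad su(4)_2~.
\ee

Ref.~\cite{BR} examined the Whitehead link and one satellite link for $2\le k\le8$ in $su(2)_k$, and found invariance only at $k=2$ and $k=4$. At those two levels, invariance in fact holds for all links.

\section{Entanglement and partition functions}\label{sec:Z}

We now allow any ambient 3-manifold. For a closed, connected, oriented 3-manifold $Y$, the number $|Z(Y)|^2$ is free of framing ambiguities. It is the Turaev-Viro invariant \cite{TV}. Partition functions have recently been related to multipartite entanglement between spatial regions \cite{DGP,Sheffer}. Here we use only bipartite spectra of multiboundary states.

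\subsection{From partition functions to MEE}\label{sec:replica}

This direction is the usual replica construction (see, e.g., \cite{DDMRS}). Glue $n$ copies of $\CM$ and $n$ copies of its orientation reverse in a cycle, alternately along $I$ and $J$. The result is a closed manifold $Y_n$ with $\tr\rho^n=|Z(Y_n)|/|Z(Y_1)|^n$.

If $g$ fixes every $|Z(Y)|^2$, then $(\tr g(\rho)^n)^2=(\tr\rho^n)^2$ for all $n$. So $g(\rho)\otimes g(\rho)$ and $\rho\otimes\rho$ have the same spectrum. The eigenvalues $x_i$ of $g(\rho)$ then satisfy $x_ix_j\ge0$, and $x_i=\sum_jx_ix_j\ge0$. It follows that $\tr g(\rho)^n=\tr\rho^n$ for all $n$, and $g$ preserves the MEE.

\subsection{From MEE to partition functions}

The converse is harder, because a normalized spectrum forgets both its overall scale and which eigenvalue belongs to which label. We recover this information in two steps.

Let $\CM$ have $n$ boundary tori, and choose a curve on each. Let $w(\vec\ell)=|\langle\vec\ell|\CM\rangle|^2/\langle\CM|\CM\rangle$ be the probabilities in the adapted basis. For $m\ge1$, form $\CM^{(m)}$ by attaching $\Sigma_{m+2}\times S^1$ to each torus, with the fiber along the chosen curve.

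\stmt{Lemma 2} Suppose $g$ fixes every $d_j^2$ and preserves the MEE on $\CM^{(m)}$ for infinitely many $m$. Then $g$ permutes the list of numbers $w(\alpha)$, $\alpha\in\CA^n$.

\medskip\noindent{\bf Proof:} By \eqref{GHZ}, each label is copied to $m+1$ new tori. Put one of them, for each label, in $I$. The eigenvalues are then proportional to $w(\vec\ell)\,\Delta(\vec\ell)^m$, where $\Delta(\vec\ell)=\prod_id_{\ell_i}^{-2}$ is fixed by $g$. For infinitely many $m$ there are therefore a constant $\kappa_m$ and a permutation $\pi_m$ of the support of $w$ with
\be
g(w(\vec\ell))\,\Delta(\vec\ell)^m=\kappa_m\,w(\pi_m\vec\ell)\,\Delta(\pi_m\vec\ell)^m~.
\ee
Taking the product over the support shows that a fixed power of $\kappa_m$ is independent of $m$. Hence two different values of $m$ share the same pair $(\kappa,\pi)$. Dividing their equations gives $\Delta\circ\pi=\Delta$, and then $g(w)=\kappa\,w\circ\pi$. Summing over $\vec\ell$ gives $\kappa=1$. Finally, $\Delta=1$ exactly on $\CA^n$. $\square$
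\bigskip

For the first step, present $Y$ as integer surgery on a link $\CL\subset S^3$ with $n\ge1$ components, and let $\CM$ be its complement. Write $Z(Y;\alpha)$ for the partition function with Abelian lines $\alpha\in\CA^n$ on the cores of the surgery tori. Assume that $g$ preserves the MEE on all link complements in $S^3$. By Theorem 4, it fixes $S_{00}^2$ and every $d_j^2$.

Choose the meridians as curves. Then $\CM^{(m)}$ is the complement of $\CL$ with $m$ meridian circles added to each component, so Lemma 2 applies. Every $w(\alpha)$ equals $S_{00}^2/\langle\CM|\CM\rangle$, and hence $g$ fixes $\langle\CM|\CM\rangle$.

Choose instead the surgery longitudes. Then $\CM^{(m)}$ is the complement of the link formed by $m+1$ framed parallel copies of each component, and $w(\alpha)=|Z(Y;\alpha)|^2/\langle\CM|\CM\rangle$. By Lemma 2,
\be\label{multiset}
g\ \text{ permutes the list }\ |Z(Y;\alpha)|^2~,\quad\alpha\in\CA^n~.
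\ee

The second step singles out $\alpha=0$. For this we assume that $g$ preserves the MEE on all manifolds with torus boundaries. We may suppose $Z(Y)\neq0$. Define
\be
\mu(\alpha)=\frac{|Z(Y;\alpha)|^2}{\sum_{\alpha'}|Z(Y;\alpha')|^2}~,\qquad \mu'(\alpha)=g(\mu(\alpha))~.
\ee
By \eqref{multiset}, $g$ fixes the denominator and $\mu'$ is a rearrangement of $\mu$. The two distributions also have the same support, because $g$ is injective.

Take $k\ge2$ copies of $\CM^{(1)}$. In each copy, two boundary tori carry the label $\ell_i$. For each $i$, glue one of these from every copy to a common $\Sigma_k\times S^1$, matching their fibers with the circles of $\partial\Sigma_k$. Call the resulting manifold $\CM_k$. Each $\Sigma_k\times S^1$ contributes the multiplicity of the vacuum in $\ell_i^{(1)}\otimes\cdots\otimes\ell_i^{(k)}$. On Abelian labels, written additively, the squared amplitudes of $\CM_k$ are thus proportional to
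\be\label{cond}
\mu(\alpha_1)\cdots\mu(\alpha_k)\,\delta_{\alpha_1+\dots+\alpha_k,\,0}~.
\ee
In particular $|\CM_k\rangle\ne0$.

Let $F_k$ be the sum and $m_k$ the maximum of \eqref{cond}, and define $F_k',m_k'$ in the same way from $\mu'$. Lemma 2, applied to $\CM_k$, shows that $g$ permutes the numbers \eqref{cond} divided by $F_k$. Comparing the largest of them gives $m_k/F_k=m'_k/F'_k$. We now use an elementary fact.

\stmt{Lemma 3} Let $\mu,\mu'$ be probability distributions on a finite Abelian group, with the same maximum and the same support, and let $\mu(0)>0$. If $m_k/F_k=m'_k/F'_k$ for all $k\ge2$, then $\mu(0)=\mu'(0)$.

\medskip\noindent{\bf Proof:} See App.~\ref{app:walk}.
\bigskip

Hence $g$ fixes $|Z(Y)|^2$. Together with Sec.~\ref{sec:replica} and \eqref{multiset}, this proves our last theorem.

\stmt{Theorem 5} In any unitary TQFT, $g$ preserves the MEE on all 3-manifolds with torus boundaries if and only if
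\be\label{TVcond}
g\big(|Z(Y)|^2\big)=|Z(Y)|^2\quad\text{for all closed }Y~.
\ee
If $g$ preserves the MEE on all link complements in $S^3$, then \eqref{multiset} holds for all $Y$. In particular, when the theory has no nontrivial Abelian anyons, \eqref{TVcond} is also equivalent to invariance on all link complements in $S^3$.
\bigskip

For example, a Dijkgraaf-Witten theory whose cocycle class has order $e\in\{1,2,3,4,6\}$ has $Z(Y)\in\Q(\zeta_e)$ and so $|Z(Y)|^2\in\Q$. Its MEE is Galois invariant on every manifold.

The hypothesis on Abelian anyons cannot be dropped. In $su(2)_2$ we have $|Z(\mathbb{RP}^3)|^2=|(ST^2S)_{00}|^2=(2-\sqrt2)/4$. By Corollary 1 and Theorem 5, this theory has invariant MEE for all links in $S^3$, but not for all links in other 3-manifolds.

\subsection{Example: theories with the same modular data}

Let $p,q$ be odd primes with $p\,|\,q-1$, and let $G=\Z_q\rtimes_n\Z_p$, where $n$ has order $p$ modulo $q$. Let $\CC_u$, for $u\in\Z_p^\times$, be the Dijkgraaf-Witten theory with cocycle $\omega^u$, where $\omega$ is pulled back from a generator of $H^3(\Z_p,U(1))$. Mignard and Schauenburg \cite{MS} showed that these theories are pairwise inequivalent, that $g_r$ takes $\CC_u$ to $\CC_{ru}$, and that the modular data depend only on whether $u$ is a square. Colored link invariants, combined with $T$, are known to distinguish such theories \cite{BDGRTW,KMS,DKP}. We show that an unlabeled entanglement spectrum is nearly as strong.

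Let $\CK$ be a twist knot with Seifert matrix $V=\left(\begin{smallmatrix}-1&1\\0&z\end{smallmatrix}\right)$, where $z\equiv n/(1-n)^2\pmod q$. Then $\det(V-tV^T)=t-z(1-t)^2$. Modulo $q$, the matrix $V-tV^T$ has corank one for $t=n^{\pm1}$ and is invertible otherwise. Let $Y$ be $p$-surgery on $\CK$, so that $H_1(Y)=\Z_p$.

Let $f(x)$ count the homomorphisms $\pi_1(Y)\to G$ for which the meridian projects to $x\in\Z_p$. Clearly $f(0)=1$. For $x\ne0$, every such homomorphism of the knot group descends to $\pi_1(Y)$, because $G$ is metabelian and its elements outside $\Z_q$ have order $p$. These homomorphisms are the 1-cocycles with values in $\Z_q$, twisted by $t=n^x$. There are $q$ coboundaries, and the dimension of the twisted $H^1$ is the corank of $V-tV^T$. Therefore
\be
f(0)=1~,\qquad f(\pm1)=q^2~,\qquad f(x)=q\ \text{ otherwise}~.
\ee

Since $G$ has trivial center, the Abelian anyons are the Wilson lines in its $p$ one-dimensional representations. The cocycle evaluates to a multiple of the nondegenerate linking form of $Y$. The Dijkgraaf-Witten sum \cite{DW,TV} therefore gives
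\be
Z(Y;\alpha)=\frac1{|G|}\sum_{x\in\Z_p}f(x)\,\xi^{x^2}\zeta_p^{\alpha x}~,\qquad\alpha\in\Z_p~,
\ee
where $\xi$ is a primitive $p$-th root of unity depending on $u$.

Suppose $g_r$ preserves the MEE of the link made of $Q$ parallel $p$-framed copies of $\CK$, for infinitely many $Q$. The quantum dimensions are integers, and $\sum_\alpha|Z(Y;\alpha)|^2$ is rational by Parseval's identity. By Lemma 2, $g_r$ permutes the $|Z(Y;\alpha)|^2$. Since $Z(Y;\alpha)=Z(Y;-\alpha)$, the value $|Z(Y)|^2$ is the only one with odd multiplicity. So $g_r$ fixes it.

Write $e(y)=\sum_{x^2=y}f(x)$ and $R(s)=\sum_ye(y)e(y+s)$, so that
\be
|G|^2|Z(Y)|^2=\sum_{s\in\Z_p}R(s)\,\xi^s~.
\ee
The $\xi^s$ with $s\ne0$ are linearly independent over $\Q$, so $R(r)=R(1)$. Now $e(0)=1$, $e(1)=2q^2$, $e=2q$ on the other squares, and $e=0$ on non-squares. For $s\neq0$ this gives $R(s)\equiv e(s)+e(-s)\pmod{q^2}$, with the following residues:
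\[
\begin{array}{c|cc}
 & s=\pm1& s\ne0,\pm1\\\hline
p\equiv1\ ({\rm mod}\ 4)&2q&0\text{ or }4q\\
p\equiv3\ ({\rm mod}\ 4)&0&2q
\end{array}
\]
In both cases $R(r)=R(1)$ forces $r\equiv\pm1\pmod p$.

\stmt{Corollary 2} For $u,u'\in\Z_p^\times$, the theories $\CC_u$ and $\CC_{u'}$ have the same entanglement spectra on all link complements in $S^3$ if and only if $u'=\pm u$. Otherwise the spectra differ on the $(Q,pQ)$ cable of $\CK$ for all large $Q$.
\bigskip

Thus MEE distinguishes theories with identical modular data for every $p\ge7$. The remaining ambiguity $u\to-u$ is complex conjugation, which no entanglement spectrum can see. The corollary also shows that weak integrality is not sufficient for Galois invariance on all links.

\section{Conclusions}

We have found exact criteria for Galois invariance of MEE in three settings: a fixed torus link in all theories, $su(n)_k$ on all links in $S^3$, and an arbitrary unitary theory on all 3-manifolds with torus boundaries. Several questions remain open.
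\begin{itemize}
\item For links in $S^3$ and a general theory with Abelian anyons, we have necessary conditions (Theorem 4 and \eqref{multiset}) and sufficient conditions (Theorem 3 and \eqref{TVcond}), but no single criterion. Is \eqref{multiset} sufficient? The weakly integral theories $so(n)_2$ would be a natural test.
\item Theorems 2 and 4 exhibit changes in the von Neumann entropy. Theorem 5 and Corollary 2 use the full spectrum. We have not shown that the von Neumann entropy alone suffices there.
\item Theorem 2 classifies the torus links whose MEE is invariant in every theory. Does any hyperbolic link have this property?
\end{itemize}

\appendix
\section{Proof of Theorem 2}\label{app:su2}

We may assume $M>P$ and $M\ge3$, since the congruences are automatic when $M,P\le2$. We must show that, in $su(2)_{h-2}$ with $h$ as in \eqref{hchoice}, invariance of the von Neumann entropy under $g_r$ implies $r\equiv\pm1$ modulo $M$ and modulo $P$.

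Label the representations by their dimensions $j=1,\dots,h-1$, so that the vacuum is $j=1$. Then $S_{jl}=\sqrt{2/h}\,\sin(\pi jl/h)$, $T_{jj}\propto\zeta_{4h}^{j^2}$, and $\sigma_r(j)\equiv\pm rj\pmod{2h}$.

We first compute $\Pi_{a,c}$ for $c\,|\,h$. This is a special case of known Gauss sum formulas \cite{Jeffrey}, and a similar choice of level is used in \cite{Liu}. By adding a multiple of $c$ we can make $a$ coprime to $6h$. Lemma 1 then gives $\Pi_{a,c}(j)=\Pi_{1,ac}(\sigma_aj)$, and
\be
\Pi_{1,ac}(j)=|(ST^{-ac}S)_{j1}|^2=\frac{|\Gamma(j-1)-\Gamma(j+1)|^2}{4h^2}~,\qquad\Gamma(b)=\sum_{y\in\Z_{2h}}\zeta_{4h}^{2by-acy^2}~.
\ee
The shift $y\to y+2h/c$ multiplies $\Gamma(b)$ by $\zeta_c^b$, so $\Gamma(b)=0$ unless $c\,|\,b$. When $c\,|\,b$, it is $c$ times a nondegenerate Gauss sum over $\Z_{2h/c}$, and $|\Gamma(b)|^2=2hc$. For $c\ge3$, at most one of $j\pm1$ is divisible by $c$. Therefore
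\be
\Pi_{a,c}(j)=\begin{cases}c/2h&\text{if }aj\equiv\pm1\pmod c~,\\0&\text{otherwise}~,\end{cases}\qquad(c\ge3)~.
\ee
For $c=2$ we can take $a=1$. Completing the square gives $\Gamma(b)=\zeta_{8h}^{b^2}\Gamma(0)$ for even $b$. So $\Pi_{1,2}(j)=(4/h)\sin^2(\pi j/2h)$ for odd $j$, and it vanishes for even $j$. For $c=1$ we have $\Pi_{a,1}(j)=S_{1j}^2$.

By \eqref{torusdata}, the fiber of order $M$ restricts the labels to $j\equiv\pm P\pmod M$. There are three cases. We use the fact that the entropy of a distribution proportional to $(1,1,R,R)$ determines $R$ up to inversion.

\medskip\noindent{\bf Case $P=1$.} Here $h=2M$, and the labels are $j=1,\,M\pm1,\,2M-1$, with $\Lambda_j\propto\sin^{2-2Q}(\pi j/2M)$. So $R=\tan^{2Q-2}(\pi/2M)$ and $g_r(R)=\tan^{2Q-2}(\pi r/2M)$. These agree up to inversion only if $\pi r/2M\equiv\pm\pi/2M$ modulo $\pi/2$, that is, $r\equiv\pm1\pmod M$.

\medskip\noindent{\bf Case $P=2$.} Here $M$ is odd, $h=2M$, and the labels are $j=M\pm2$. They have equal $S_{1j}$, so the normalized eigenvalues are $\frac12(1\pm\sin\frac\pi M)$. Their conjugates are $\frac12(1\pm\sin\frac{\pi r}M)$. The entropies agree only if $r\equiv\pm1\pmod M$.

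\medskip\noindent{\bf Case $P\ge3$.} Here $h=MP$, and we also need $j\equiv\pm M\pmod P$. The labels are $j=M\pm P$ and $h-(M\pm P)$, with $\Lambda_j\propto\sin^{-2Q}(\pi j/h)$. Thus
\be
R=\left(\frac{1+\tau}{1-\tau}\right)^{2Q}~,\qquad\tau=\frac{\tan(\pi/M)}{\tan(\pi/P)}~,
\ee
and $g_r(R)$ is obtained by multiplying both angles by $r$. We have $g_r(R)=R^{\pm1}$ only if $g_r(\tau^2)$ equals $\tau^2$ or $\tau^{-2}$. Set $x_M=\tan^2(\pi/M)=-(1-\zeta_M)^4/(1-\zeta_M^2)^2$, and define $x_P$ likewise. The two possibilities are
\be
\frac{g_r(x_M)}{x_M}=\frac{g_r(x_P)}{x_P}\qquad\text{or}\qquad x_M\,g_r(x_M)=x_P\,g_r(x_P)~.
\ee
In either case the common value is a positive element of $\Q(\zeta_M)\cap\Q(\zeta_P)=\Q$.

In the first case this value has norm one, so it equals one. Then $r\equiv\pm1$ modulo $M$ and modulo $P$, as required.

In the second case, note that $1-\zeta_M$ and $1-\zeta_M^2$ divide $M$. So $x_M$ is a unit at every prime not dividing $M$, and similarly for $x_P$. Since $\gcd(M,P)=1$, the common value is a unit at all primes and equals one. But $\tan^2(\pi/M)\tan^2(\pi r/M)=1$ requires $(r\pm1)/M\in\frac12+\Z$, so $M$ is even. For the same reason $P$ is even, a contradiction. $\square$

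\section{Proof of Lemma 3}\label{app:walk}

Let $E$ be the group, and let $\mu$ attain its maximum $\bar\mu$ at $\alpha_*$. Consider the $k$-tuple with $|E|\lfloor k/|E|\rfloor$ entries equal to $\alpha_*$ and all others zero. Its sum is zero, so
\be
m_k/\bar\mu^k\ge(\mu(0)/\bar\mu)^{|E|}>0~.
\ee
The left-hand side is a product of numbers from the finite set $\{\mu(\alpha)/\bar\mu\}\subset[0,1]$. Only finitely many such products exceed a fixed positive bound, so $m_k/\bar\mu^k$ takes finitely many values. The same holds for $m'_k/\bar\mu^k$. Hence $F'_k/F_k=m'_k/m_k$ takes finitely many values.

Next, $F_k$ is the probability that a random walk with step distribution $\mu$ is at zero after $k$ steps. The walk is aperiodic because $\mu(0)>0$. So $F_k\to1/|E_0|$, where $E_0$ is the subgroup generated by the support. The same limit holds for $F'_k$. Therefore $F'_k/F_k\to1$, and $F'_k=F_k$ for all large $k$.

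Finally, Fourier inversion gives, for all $k\ge1$,
\be
F_k-F'_k=\frac1{|E|}\sum_{\chi\in\widehat E}\left(\widehat\mu(\chi)^k-\widehat{\mu'}(\chi)^k\right)~.
\ee
A linear combination of distinct nonzero geometric sequences that vanishes for all large $k$ has zero coefficients, by the Vandermonde determinant. So $F_1=F'_1$, which is the statement $\mu(0)=\mu'(0)$. $\square$

\end{document}
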